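\documentclass[reqno,oneside,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Fact}{Fact}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Example}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\re}{\mathrm{Re}}
\newcommand{\ve}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title[Persistence of Periodic Solutions]{Necessary and Sufficient Conditions for the
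Persistence\\ of Periodic Solutions of Autonomous Newtonian Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the converse of the degree-theoretic existence and continuation theorems for
asymptotically linear autonomous Newtonian systems. If two explicit sequences of integers,
computed from the equilibria and from infinity, vanish, then after adding finitely many
uncoupled linear equations one can remove all non-stationary solutions of a given period by
a non-resonant deformation. If moreover the equilibria are nondegenerate, one can also break
all continua of such solutions without creating new equilibria. If one of the integers is
nonzero, a continuum survives every non-resonant deformation. The main tool is a
realization theorem: up to a nondegenerate quadratic form, every $O(2)$-invariant Morse
function of finitely many Fourier modes which is quadratic at infinity describes all the
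solutions of a given period of some Newtonian system.
\end{abstract}
\maketitle

\section{Introduction}

This article is concerned with non-stationary solutions of prescribed period of the system
\begin{equation}\label{sys}
 \ddot x=-V'(x),
\end{equation}
where $V\in C^2(\bR^n,\bR)$ has finitely many critical points and
$V'(x)=V''(\infty)x+o(|x|)$ as $|x|\to\infty$. Rescaling time, we take the period to be
$2\pi$.

Amann and Zehnder \cite{AZ} and Benci and Fortunato \cite{BF} found such solutions by Morse
theory. Fura, Ratajczak and Rybicki \cite{FRR} used instead the degree for
$SO(2)$-equivariant gradient maps \cite{Dancer,Geba,Ryb}. This allowed them to treat
degenerate equilibria and to show that connected sets of solutions persist when the
potential is deformed. Time reversal was taken into account later, by means of the
$O(2)$-equivariant degree, see \cite{DKLW}. All these results give sufficient conditions.
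Our aim is to find the condition for persistence which is also necessary.

For a symmetric matrix $A$ let $j_k(A)$ be the number of its eigenvalues greater than $k^2$,
counted with multiplicity. For an equilibrium $p$ put
$a_k(p)=j_k(V''(p))-j_k(V''(\infty))$ and let $\ind(-V',p)$ be the Brouwer index. For
$k\in\bN=\{1,2,\dots\}$ define
\begin{equation}\label{alphabeta}
 \alpha_k(V)=\sum_p \ind(-V',p)\,a_k(p),\qquad
 \beta_k(V)=\sum_{p\,:\ a_k(p)+a_{2k}(p)+\cdots\ \text{odd}}\ind(-V',p).
\end{equation}
The criterion of \cite{FRR} is that $\alpha_k(V)\ne0$ for some $k$. The numbers $\beta_k(V)$
come from time reversal. We consider potentials and deformations for which no resonance
occurs at an equilibrium or at infinity. We also allow \emph{stabilization}, that is, adding
to \eqref{sys} an uncoupled linear system without nonzero $2\pi$-periodic solutions.
Stabilization does not change the set of solutions. The main result, Theorem \ref{main},
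says the following.
\begin{itemize}
\item If one of the numbers \eqref{alphabeta} is nonzero, then a continuum of non-stationary
solutions survives every deformation.
\item If all of them vanish, then a stabilization of \eqref{sys} can be deformed to a system
without non-stationary $2\pi$-periodic solutions.
\item If all of them vanish and $V$ is a Morse function, then a stabilization of \eqref{sys}
has a deformation through Morse functions which no continuum survives.
\end{itemize}
The first statement is essentially contained in \cite{FRR,DKLW}. The other two are new. They
show that every existence criterion which is invariant under deformation and stabilization
is a special case of the one given by \eqref{alphabeta}.

This may be unexpected, because the problem is variational. The equivariant Conley index is
finer than the degree, which is only its Euler characteristic, see \cite{Geba,GR}, and it
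often detects solutions when the degree vanishes. Since B\"ohme \cite{Bohme} it has been
known from examples that critical points found by Morse theory need not form branches. The
third statement shows that for \eqref{sys} the branches can be broken \emph{whenever} the
degree vanishes.

The closest earlier converse results are the Hopf type theorems for gradient maps of
Parusi\'nski \cite{Par}, Dancer, G\c eba and Rybicki \cite{DGR}, and Bart{\l}omiejczyk and
Nowak-Przygodzki \cite{BNP}. Their homotopies run through arbitrary invariant functions and
need not preserve quadratic behavior at infinity. Here only the potential may vary, and
action functionals form a very thin class of invariant functionals. We overcome this by
showing that, up to stabilization, this class contains a copy of every invariant Morse
function of finitely many Fourier modes which is quadratic at infinity (Theorem \ref{real}).
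The proof combines Lagrange multipliers with the averaging method at a resonance, as used by
Moser \cite{Moser}. A universality theorem of another kind is due to Tao \cite{Tao}. He
embeds a given flow into a system \eqref{sys}, whereas we need control of all the solutions
of a given period.

We do not know whether the converse statements hold without stabilization, and we do not
treat the resonant cases considered in \cite{FRR}.

The plan of the article is as follows. Section \ref{prelim} contains definitions and the
facts we use about the degree. In Section \ref{secreal} we prove the realization theorem. In
Section \ref{sectrade} we construct invariant functions all of whose critical points are
fixed by the group. The key step is Lemma \ref{trade}, which exchanges a critical orbit for
two fixed critical points. The main theorem is formulated and proved in Section
\ref{secmain}, and Section \ref{illu} gives examples.

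\section{Preliminaria}\label{prelim}

By a \emph{solution} we always mean a $2\pi$-periodic solution, and $\av{\cdot}$ denotes the
mean value over the period. The solutions of \eqref{sys} are the critical points of
\[
 \Phi_V(u)=\av{\tfrac12|\dot u|^2-V(u)},\qquad u\in\bH=H^1(\bR/2\pi\bZ,\bR^n).
\]
This functional is invariant under the group $G=O(2)$ of transformations
$t\mapsto\pm t+\tau$. The letter $\chi$ stands for a smooth radial function with values in
$[0,1]$, equal to $1$ on the unit ball and to $0$ outside the ball of radius $2$.

A symmetric matrix is \emph{non-resonant} if it has no eigenvalue $k^2$ with $k\in\bN$. It
may be singular.

\begin{Definition}
A potential $V\in C^2(\bR^n,\bR)$ is \emph{admissible} if
\begin{enumerate}
\item[(a1)] $V'(x)=V''(\infty)x+o(|x|)$ as $|x|\to\infty$, where $V''(\infty)$ is symmetric,
nonsingular and non-resonant,
\item[(a2)] $V''(p)$ is non-resonant for every $p\in(V')^{-1}(0)$.
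\end{enumerate}
It is \emph{regular} if in addition it is a smooth Morse function equal to
$\frac12(V''(\infty)x,x)$ outside a compact set. A \emph{stabilization} of $V$ is a potential
$(V\oplus B)(x,x')=V(x)+\frac12(Bx',x')$, where $B$ is symmetric, nonsingular and
non-resonant.
\end{Definition}

\begin{Definition}
An \emph{admissible deformation} of $V_0$ is a family $V_\lambda$, $\lambda\in[0,1]$, of
admissible potentials such that $V'_\lambda(x)$, $V''_\lambda(x)$ and $V''_\lambda(\infty)$
are continuous in $(\lambda,x)$ and (a1) holds uniformly in $\lambda$. It is a \emph{Morse
deformation} if every $V_\lambda$ is a Morse function. Let $\cS\subset[0,1]\times\bH$ be the
set of pairs $(\lambda,u)$ such that $u$ is a non-stationary solution of
$\ddot u=-V'_\lambda(u)$. The deformation \emph{carries a continuum} if a connected component
of $\cS$ meets both levels $\lambda=0$ and $\lambda=1$.
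\end{Definition}

\begin{Lemma}\label{compact}
\begin{enumerate}
\item For every non-resonant $A$ there is $\delta>0$ with the following property. If $V$ is
any $C^2$-potential and $u$ is a solution of \eqref{sys} with $\|V''(u(t))-A\|\le\delta$ for
all $t$, then $u$ is stationary.
\item For an admissible deformation, both $\cS$ and the set of stationary solutions are
compact.
\end{enumerate}
\end{Lemma}
\begin{proof}
(1) By Fourier series there is $c>0$ with $\|\ddot v+Av\|_{L^2}\ge c\|v\|_{L^2}$ whenever
$\av v=0$. The function $v=\dot u$ satisfies $\ddot v+Av=(A-V''(u))v$, so any $\delta<c$ will
do.

(2) The operators $d^2/dt^2+V''_\lambda(\infty)$ have uniformly bounded inverses
$C^0\to C^2$. By (a1) the set of all solutions is bounded in $C^2$, hence compact in
$[0,1]\times\bH$. By (1) and (a2), no stationary solution is a limit of non-stationary ones.
\end{proof}

Put $E_0=\bR$ and $E_k=\{\re(ze^{ikt}):z\in\mathbb C\}$ for $k\in\bN$. We identify an element
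of $E_k$ with its amplitude $z$, which is real if $k=0$. A \emph{Fourier representation} of
$G$ is a finite direct sum of the $E_k$. Let $D_c\subset G$, $c\in\bN$, be the dihedral group
generated by $t\mapsto-t$ and $t\mapsto t+2\pi/c$. It is the isotropy group of $1\in E_c$.
Consider the ring of Laurent polynomials $\cR=\bZ[y_1^{\pm1},y_2^{\pm1},\dots]$ and put
\[
 [W]=(-1)^{d_0}\prod_{k\ge1}y_k^{d_k}\qquad\text{for } W=\bigoplus_{k\ge0}E_k^{d_k}.
\]

If $u$ is a critical point of an invariant function $f$, then $N_f(u)$ denotes the negative
space of the Hessian, regarded as a representation of the isotropy group $G_u$. If $f$ is
asymptotically quadratic, then $N_f(\infty)$ is the negative space of the form at infinity.
A critical orbit is \emph{nondegenerate} if the kernel of the Hessian is the tangent space to
the orbit. If $p$ is an equilibrium or $p=\infty$, then
$N_{\Phi_V}(p)\cong\bigoplus_{k\ge0}E_k^{j_k(V''(p))}$.

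For an admissible $V$ with finitely many equilibria define
\begin{equation}\label{PV}
 P(V)=(-1)^{j_0(V''(\infty))}\sum_p\ind(-V',p)\Big(\prod_{k\ge1}y_k^{a_k(p)}-1\Big)\in\cR .
\end{equation}
Stabilization does not change $P(V)$, and $P(V)$ determines the numbers \eqref{alphabeta} up
to a common sign. The indices of the equilibria add up to $(-1)^{j_0(V''(\infty))}$, and a
nondegenerate equilibrium has index $(-1)^{j_0(V''(p))}$. Thus for a Morse function $V$
\begin{equation}\label{PVmorse}
 P(V)=\sum_p\frac{[N_{\Phi_V}(p)]}{[N_{\Phi_V}(\infty)]}-1 .
\end{equation}

\begin{Lemma}\label{regular}
Let $V=q+h$ be admissible, where $q(x)=\frac12(V''(\infty)x,x)$.
\begin{enumerate}
\item For large $R$, all the potentials on the segment joining $V$ to
$V^R=q+\chi(\cdot/R)h$ have the same solutions and coincide near their values.
\item If $V$ has finitely many equilibria, then it has an admissible deformation to a regular
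potential with the same $V''(\infty)$ and the same $P$. If $V$ is a Morse function, then this
deformation can be taken to be a Morse deformation.
\end{enumerate}
\end{Lemma}
\begin{proof}
The potentials in (1) satisfy (a1) uniformly in $R\ge1$. Hence their solutions are bounded
independently of $R$, which proves (1). For (2), continue along a segment from $V^R$ to a
$C^2$-close smooth Morse function which equals $V^R$ outside a fixed ball. Each equilibrium
$p$ splits into equilibria with the same numbers $a_k$, $k\ge1$, and with total index
$\ind(-V',p)$. A nondegenerate equilibrium stays nondegenerate.
\end{proof}

The degree for $SO(2)$-equivariant gradient maps of the form ``identity minus compact'' has
the usual properties of additivity, excision and homotopy invariance, and it has an integer
coordinate for each subgroup $\bZ_k\subset SO(2)$, see \cite{Ryb} and \cite[Section 2]{FRR}.
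We need one computation, see \cite[Sections 5.1 and 5.2]{FRR}.

\begin{Fact}\label{degree}
Let $V$ be regular and let $p$ be an equilibrium or $p=\infty$. The $\bZ_k$-coordinate of the
degree of $\nabla\Phi_V$ on a small ball around $p$ (on a large ball if $p=\infty$) equals
$(-1)^{j_0(V''(p))}j_k(V''(p))$.
\end{Fact}

\section{Realization of Invariant Functions by Newtonian Systems}\label{secreal}

In this section we reduce the construction of Newtonian systems with prescribed solutions to
a finite-dimensional problem.

\begin{Definition}
A smooth $G$-invariant function $f$ on a Fourier representation is \emph{tame} if $f=q+h$,
where $q$ is a nondegenerate invariant quadratic form and $h$, $\nabla h$ are bounded. A
\emph{stabilization} of $f$ is its direct sum with a nondegenerate invariant quadratic form on
another Fourier representation.
\end{Definition}

\begin{Theorem}\label{real}
Let $f:E\to\bR$ be a tame function whose critical orbits are nondegenerate. Then there are a
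regular potential $V$, a Fourier representation $F$ and a $G$-equivariant bijection
$x\mapsto u_x$ from the critical set of $f$ onto the set of all solutions of \eqref{sys} such
that all the critical orbits of $\Phi_V$ are nondegenerate and
\[
 N_{\Phi_V}(u_x)\cong N_f(x)\oplus F,\qquad N_{\Phi_V}(\infty)\cong N_f(\infty)\oplus F .
\]
\end{Theorem}

\begin{proof}
The critical points of $q+\chi(\cdot/R)h$ are bounded independently of $R\ge1$, so we may
assume that $h$ has compact support. Write $E=E_{k_1}\oplus\dots\oplus E_{k_d}$. An element
$x\in E$ is then a loop in $\bR^d$, with amplitudes $z_1,\dots,z_d$. The $E_k$ are absolutely
irreducible, so the decomposition can be chosen in such a way that
$q(x)=\av{\sum\epsilon_ix_i^2}$ with $\epsilon_i=\pm1$.

\emph{Step 1: we express $h$ by repeated averaging.}
The invariant polynomials on $E$ are spanned by the functions $\re(z^\mu\bar z^\nu)$, where
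$\mu,\nu$ are multi-indices with $k\cdot\mu=k\cdot\nu$. Finitely many of these functions, say
$\rho_l=\re(z^{\mu_l}\bar z^{\nu_l})$ for $l=1,\dots,s$, generate the algebra of invariants.
By the theorem of Schwarz \cite{Schwarz}, every smooth invariant function is a smooth
function of such generators. Thus $h=g(\rho_1,\dots,\rho_s)$.

Let $\mu$ run through the multi-indices $\mu_l,\nu_l$ and put
$E'=\bigoplus_\mu E_{k\cdot\mu}\oplus E_0^{s+1}$. Its elements are loops $w=(v,\zeta)$ in some
$\bR^{d'}$, where $v=(v_\mu)$, and $\zeta=(\zeta_0,\dots,\zeta_s)$ is constant. The highest
frequency in the product $x(t)^\mu$ is $k\cdot\mu$, and its amplitude is a fixed positive
multiple of $z^\mu$. Choose $c_\mu>0$ such that the $E_{k\cdot\mu}$-component of
$c_\mu x(t)^\mu$ has amplitude $z^\mu$. Put $c'_l=2$ if $k\cdot\mu_l>0$ and $c_l'=1$
otherwise. Define $\Gamma:\bR^d\times\bR^{d'}\to\bR^{d'}$ by its components
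\[
 \Gamma^v_\mu=c_\mu\,\theta_1(x)\,x^\mu,\qquad
 \Gamma^\zeta_0=\theta_0(x),\qquad
 \Gamma^\zeta_l=c'_l\,\theta_2(v)\,v_{\mu_l}v_{\nu_l}\quad(1\le l\le s),
\]
where $\theta_0,\theta_1,\theta_2$ are smooth compactly supported functions chosen below.

Let $\Pi'$ be the $L^2$-orthogonal projection onto $E'$ and let $r=w-\Pi'\Gamma(x,w)$. Since
$\Gamma^v$ depends only on $x$, and $\Gamma^\zeta$ only on $(x,v)$, the map
$(x,w)\mapsto(x,r)$ is an equivariant diffeomorphism of $E\oplus E'$. Let $(v(x),\zeta(x))$
be the solution of $r=0$.

Take $\theta_0=1$ on the values of all the loops in $\operatorname{supp}h$. Since
$\zeta_0(x)=\av{\theta_0(x)}\to0$ as $x\to\infty$ in $E$, the set
$\cK=\{x\in E:\zeta_0(x)\ge\frac12\}$ is compact. Take $\theta_1=1$ on the values of the loops
$x\in\cK$, and $\theta_2=1$ on the values of the corresponding loops $v(x)$. Then
$\zeta_l(x)=\rho_l(x)$ for $x\in\cK$ and $l\ge1$. Cut off $g$ outside a neighborhood of
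$\rho(\cK)$, take $\kappa\in C_c^\infty((\frac12,2))$ with $\kappa(1)=1$, and put
$g_1(\zeta)=\kappa(\zeta_0)g(\zeta_1,\dots,\zeta_s)$. Then $g_1$ has compact support and
\begin{equation}\label{gh}
 g_1(\zeta(x))=h(x)\qquad\text{for all }x\in E.
\end{equation}
Indeed, outside $\cK$ both sides vanish. On $\cK$ the left side is $\kappa(\zeta_0(x))h(x)$,
and $\zeta_0=1$ on $\operatorname{supp}h$.

\emph{Step 2: we introduce multipliers.}
For $X=(x,w,\eta)\in\bR^d\times\bR^{d'}\times\bR^{d'}$ put
\[
 U=Q+U_1,\qquad Q(X)=\sum\epsilon_ix_i^2+(\eta,w),\qquad
 U_1(X)=g_1(\zeta)-(\eta,\Gamma(x,w)).
\]
Let $\Psi=\av U$ on $\cE=E\oplus E'\oplus E'$, so that
$\Psi=q(x)+g_1(\zeta)+\av{(\eta,r)}$. Regard $\zeta$ as a function of $(x,r)$. By \eqref{gh},
\[
 g_1(\zeta)=h(x)+\av{(\gamma(x,r),r)},\qquad
 \gamma(x,r)=\int_0^1\nabla_r(g_1\circ\zeta)(x,\tau r)\,d\tau ,
\]
and $\gamma$ is equivariant. In the global equivariant coordinates $x$, $r$,
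$\eta'=\eta+\gamma(x,r)$ we obtain
\begin{equation}\label{split}
 \Psi=f(x)+\av{(\eta',r)} .
\end{equation}
Hence the critical orbits of $\Psi$ correspond to those of $f$ and are nondegenerate. Their
negative spaces are enlarged by $E'$. The form $\av Q$ is nondegenerate on $\cE$, with
negative space $N_f(\infty)\oplus E'$.

We now make $U_1$ compactly supported. First multiply the term $(\eta,\Gamma)$ by
$\chi(\eta/R)$. At a critical point of the new $\Psi$, differentiation in $\zeta$ gives
$\eta^\zeta=-\nabla g_1(\zeta)$. Differentiation in $v$ shows that $\eta^v$ is a projection of
$\chi(\eta/R)\sum_l\eta_l^\zeta\,\partial_v\Gamma_l^\zeta$. So $\eta$ is bounded independently
of $R$, and for large $R$ neither the critical set nor the germ of $\Psi$ along it changes.
Now $U_1$ and $U_1'$ are bounded. Multiply $U_1$ by $\chi(X/R')$. The gradient of the product
is bounded uniformly in $R'\ge1$, and therefore so are the critical points of $\Psi$. For
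large $R'$ the critical set and the germ again do not change.

\emph{Step 3: we pass to a Newtonian system.}
Let $K$ be the diagonal matrix whose $i$th entry is the frequency of the $i$th coordinate in
$\cE$. For small $\ve>0$ put
\[
 V(X)=\tfrac12|KX|^2-\ve U(X).
\]
System \eqref{sys} reads $LX+\ve U'(X)=0$, where $L=-d^2/dt^2-K^2$ has kernel $\cE$. Let $\Pi$
be the orthogonal projection onto $\cE$. The form $Q$ couples only coordinates of equal
frequency, so its Hessian matrix $S$ commutes with $L$ and $\Pi$. Write $X=e+\phi$ with
$e\in\cE$ and $\phi\perp\cE$. The component of the equation orthogonal to $\cE$ is
\[
 \phi=-\ve(L+\ve S)^{-1}(Id-\Pi)\,U_1'(e+\phi).
\]
For small $\ve$ the right side is a global contraction in $C^0$. So there is exactly one
solution $\phi_\ve(e)$. It is smooth and equivariant in $e$, and $\phi_\ve$, $D\phi_\ve$ are
$O(\ve)$ uniformly on $\cE$. Thus all the solutions of \eqref{sys} correspond bijectively to
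the critical points of $\Psi_\ve(e)=\ve^{-1}\Phi_V(e+\phi_\ve(e))$. The gradient
\[
 \nabla\Psi_\ve(e)=Se+\Pi\,U_1'(e+\phi_\ve(e))
\]
differs from $\nabla\Psi$ by $O(\ve)$ in $C^1(\cE)$.

The function $\Psi$ has finitely many critical orbits, and $|\nabla\Psi|$ is bounded away
from zero outside any neighborhood of them. Apply the implicit function theorem on a normal
slice to each orbit. It gives a unique critical point of $\Psi_\ve$ in the slice, which by
uniqueness is fixed by the isotropy group. So for small $\ve$ the critical sets of $\Psi_\ve$
and $\Psi$ are in equivariant bijection, the orbits are nondegenerate, and the negative spaces
are isomorphic.

Finally, at a solution the graph of $D\phi_\ve$ and $\cE^\perp$ are orthogonal with respect to
the Hessian of $\Phi_V$. On the first space this Hessian is $\ve\Psi_\ve''$. On the second it
is $O(\ve)$-close to the nondegenerate form defined by $L$, whose negative space $L^-$ is a
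Fourier representation. The same splitting holds at infinity, with $\phi_\ve=0$. This proves
the assertion with $F=E'\oplus L^-$. The equilibria and infinity are nondegenerate for
$\Phi_V$, so $V$ is regular.
\end{proof}

\section{Invariant Functions with Only Fixed Critical Points}\label{sectrade}

For a tame function $f$ whose $G$-fixed critical points are nondegenerate we put, as in
\eqref{PVmorse},
\[
 P(f)=\sum_{p\ \text{fixed, critical}}\frac{[N_f(p)]}{[N_f(\infty)]}-1 .
\]
Let $Gu$ be a nondegenerate critical orbit with $G_u=D_c$. We say that it \emph{has weight}
$[W_2]/[W_1]$ if $W_1,W_2$ are Fourier representations and
\begin{equation}\label{weight}
 N_f(u)\oplus W_1\cong N_f(\infty)\oplus W_2\qquad\text{as representations of }D_c .
\end{equation}
Stabilization changes neither $P(f)$ nor the weights. An orbit can have different weights,
because different representations of $G$ can have the same restriction to $D_c$. We are going
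to exploit this.

\begin{Lemma}[Exchange of an orbit for two fixed points]\label{trade}
Let $\cO=Gu_0$ be a nondegenerate critical orbit of $f$ with $G_{u_0}=D_c$ and with weight
$m$. Then a stabilization of $f$ can be changed on a compact set, which contains no other
critical orbit, so that $\cO$ disappears and exactly two critical points appear. They are
fixed and nondegenerate, and $P(f)$ increases by $m(1-y_c)$.
\end{Lemma}

\begin{proof}
We may assume $f(u_0)=0$. Let $W_1,W_2$ be as in \eqref{weight}. Consider the stabilization
$\tilde f=ab+H$, where $a,b\in\bR$ and
\[
 H(u,v,e_1,e_2)=f(u)+|v|^2-|e_1|^2+|e_2|^2\qquad\text{on }
 Y=E\oplus E_c\oplus W_1\oplus W_2 .
\]

\emph{Step 1: a disc spanning the orbit.}
Let $\pi:E_c\setminus\{0\}\to\cO$ be the equivariant map which sends the positive real axis to
$u_0$. Take smooth functions $\kappa_1,\kappa_2$ such that $\kappa_1=0$ near $0$,
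$\kappa_1=1$ on $[\frac13,\infty)$, $\kappa_2=1$ on $[0,\frac12]$ and $\kappa_2=0$ on
$[\frac23,\infty)$. Define $\Delta:E_c\to Y\oplus\bR$ by
\[
 u=\kappa_1(|z|)\pi(z),\qquad v=\kappa_2(|z|)z,\qquad e_1=e_2=0,\qquad a=|z|^2-1 .
\]
It is an equivariant embedding. Its normal space at $z=0$ is
$W=E\oplus W_1\oplus W_2\oplus\bR$. Since $E_c$ is equivariantly contractible, the normal
bundle has an equivariant trivialization $\tau_z:W\to\nu_z$. For $|z|\ge\frac23$ the space
$\nu_z$ is the normal space to $\cO$ in $Y$ at $\pi(z)$.

Let $q_W$ be a nondegenerate $G$-invariant quadratic form on $W$ with negative space
$W^-=N_f(\infty)\oplus W_2$. By \eqref{weight}, the forms $q_W$ and $H''(u_0)|_{\nu_1}$ have
$D_c$-isomorphic negative spaces. Since $\nu_1\cong W$, their positive spaces are
$D_c$-isomorphic as well. So there is a $D_c$-isomorphism $A:W\to\nu_1$ with
$\frac12H''(u_0)(Aw,Aw)=q_W(w)$.

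All real irreducible representations of $D_c$ are absolutely irreducible. Hence the group of
$D_c$-automorphisms of $W$ is a product of groups $GL(l,\bR)$, and each of its components
contains an isometry of $q_W$. We may therefore take $A$ in the same component as $\tau_1$.
Change $\tau_z$ for real $z\ge\frac23$ along a path ending at $A$, and extend by
equivariance. We obtain a trivialization with
\[
 \tfrac12H''(\pi(z))(\tau_zw,\tau_zw)=q_W(w)\qquad\text{for }|z|\ge\tfrac34 .
\]

\emph{Step 2: a normal form.}
The equivariant Morse lemma \cite{Wass} gives an equivariant tubular neighborhood of $\cO$,
tangent to the identity, in which $H$ equals its quadratic part. In other words, for
$|z|\ge\frac34$ and small $w$ there is an equivariant $\varrho(z,w)=O(|w|^2)$ in $Y$ with
$H(\pi(z)+\tau_zw+\varrho(z,w))=q_W(w)$. Take $\kappa_3\in C_c^\infty((\frac34,\frac54))$
equal to $1$ near $1$ and put
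\[
 \Theta(z,w)=\Delta(z)+\tau_zw+\kappa_3(|z|)\varrho(z,w).
\]
For small $r>0$ this is an equivariant diffeomorphism of $\{|z|<2,\ |w|<3r\}$ onto an open
subset of $Y\oplus\bR$. For $|z|$ close to $1$ we have $a=|z|^2-1$ and $H=q_W(w)$. For the
remaining $z$ we have $a\ne0$, provided that $r$ is small. Hence the invariant function
\[
 s=\frac{ab+H-q_W(w)}{|z|^2-1}
\]
is smooth. It equals $b$ near $|z|=1$, and everywhere it is an affine function of $b$ with
nonzero slope. So $(z,w,s)$, with $s\in\bR$, are equivariant coordinates, in which
\[
 \tilde f=s(|z|^2-1)+q_W(w).
\]
The only critical orbit in this chart is $\cO=\{|z|=1,\ w=0,\ s=0\}$.

\emph{Step 3: the exchange.}
Take a smooth $\psi$ on $[0,\infty)$ with $\psi(0)=2$, $-1<\psi'\le0$ and $\psi=0$ on
$[3,\infty)$. Take an odd $\varphi\in C_c^\infty(\bR)$ such that $\varphi(\sigma)=\sigma$ near
$0$, $0\le\varphi(\sigma)\le\sigma$ for $\sigma\ge0$, and the equation $\varphi'=\frac12$ has
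exactly one positive root $\sigma_0$, with $\varphi''(\sigma_0)<0$. Put $\sigma=s/\ve$ and
\[
 f_1=s(|z|^2-1)+q_W(w)+\ve\,\varphi(\sigma)\,\psi(|z|^2)\,\chi(w/r).
\]
At a critical point $\nabla q_W(w)=O(\ve)$. For small $\ve$ this gives $|w|<r$, and then
$w=0$. The remaining equations are
\[
 \big(\sigma+\varphi(\sigma)\psi'(|z|^2)\big)z=0,\qquad
 |z|^2-1+\varphi'(\sigma)\psi(|z|^2)=0 .
\]
The bracket in the first equation has the sign of $\sigma$. If $z\ne0$, then $\sigma=0$, and
the second equation fails because $|z|^2+\psi(|z|^2)\ge2$. Thus $z=0$ and
$\sigma=\pm\sigma_0$.

At these two points the Hessian is block diagonal. At $\sigma_0$ it is negative in $s$ and
positive in $z$, and at $-\sigma_0$ the signs are opposite. So the negative spaces are
$E_0\oplus W^-$ and $E_c\oplus W^-$. Since
$N_{f_1}(\infty)=N_f(\infty)\oplus E_0\oplus W_1$, the two points contribute
$(1-y_c)[W_2]/[W_1]$ to $P$.
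\end{proof}

The next lemma creates the orbits which we will exchange.

\begin{Lemma}\label{birth}
Let $f$ be tame and let $m\in\cR$ be a monomial with coefficient $\pm1$. Let $U,U'$ be Fourier
representations, $M\subset U$ a closed invariant submanifold, $\xi\subset M\times U'$ an
invariant subbundle, and $h_1,h_2$ invariant functions on $M$ with nondegenerate critical
orbits. Then a stabilization $\tilde f$ of $f$ can be changed on a compact set free of
critical points so that the following holds. The new critical orbits are nondegenerate, they
correspond equivariantly to the critical orbits of $h_1$ and of $h_2$, and their negative
spaces are
\[
 N_{h_1}(u)\oplus\xi_u\oplus W\qquad\text{and}\qquad
 N_{h_2}(u)\oplus\xi_u\oplus E_0\oplus W,
\]
respectively, where $W$ is a Fourier representation with $[W]=m\,[N_{\tilde f}(\infty)]$.
\end{Lemma}

\begin{proof}
Choose Fourier representations $W,W_1$ with $[W]=m\,[N_f(\infty)\oplus E_0\oplus W_1]$. Put
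\[
 \tilde f=f(x)+ab+|u|^2+|u'|^2+|e|^2-|e_1|^2,\qquad
 (u,u',e,e_1)\in U\oplus U'\oplus W\oplus W_1 .
\]
On $\{a>0\}$ we use $t=\tilde f$ as a coordinate in place of $b$. This set becomes
$\bR\times\Omega$, where $\Omega=\{(x,a,u,u',e,e_1):a>0\}$. Place $M$ in $\Omega$ at $a=1$
with $x,u',e,e_1$ equal to zero. Let $Q\in C_c^\infty(\Omega)$ be invariant and given near $M$
by
\[
 Q=|x|^2+(a-1)^2+|u-\bar u|^2+(J_{\bar u}u',u')-|e|^2+|e_1|^2 .
\]
Here $\bar u$ is the point of $M$ nearest to $u$, and $J$ equals $-Id$ on $\xi$ and $Id$ on
$\xi^\perp$. Then $M$ is a nondegenerate critical manifold of $Q$ with negative bundle
$\xi\oplus W$.

Take an invariant $\gamma\in C_c^\infty(\Omega,[0,1])$, equal to $1$ near $M$, whose support
contains no critical point of $Q$ outside $M$. Take $\varphi,\omega\in C_c^\infty(\bR)$ such
that $\varphi'(t)<1$ for $t\ne0$, and $\varphi(t)=t-t^3/3$, $\omega(t)=1$ near $0$. Put
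\[
 f_1=t-\gamma\,\varphi(t)+\ve\,\omega(t)\,Q .
\]
For small $\ve>0$ the derivative $\partial_tf_1$ vanishes only where $t=0$ and $\gamma=1$. At
such points the remaining derivatives are those of $\ve Q$. So the critical set of $f_1$ in
$\bR\times\Omega$ is $\{0\}\times M$, and near it $f_1=t^3/3+\ve Q$.

Subtract $\delta t$, cut off outside a small invariant neighborhood of $\{0\}\times M$. For
small $\delta>0$ the critical set becomes $\{\pm\sqrt\delta\}\times M$. These two manifolds are
nondegenerate, with negative bundles $\xi\oplus W$ and $\xi\oplus E_0\oplus W$. Finally add
small positive multiples of $h_1(\bar u)$ and $h_2(\bar u)$, cut off near the first and the
second manifold, respectively.
\end{proof}

Let $\cJ\subset\cR$ be the ideal generated by the elements
\begin{equation}\label{gens}
 (1-y_c)(1-y_{k+c}/y_k),\qquad (1-y_c)(1-y_c^2),\qquad c,k\in\bN .
\end{equation}

\begin{Theorem}\label{fixed}
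For every $P\in\cJ$ there is a tame function $f$ with $P(f)=P$ all of whose critical points
are fixed and nondegenerate.
\end{Theorem}

\begin{proof}
A nondegenerate quadratic form has $P=0$. Therefore it suffices to show that, for any such
$f$ and any monomial $m$ with coefficient $\pm1$, we can add to $P(f)$ the product of $m$ and
one of the elements \eqref{gens}.

For the first element apply Lemma \ref{birth} to the unit circle $M\subset E_c$, with $\xi=0$
and $h_1=h_2=0$. We obtain two orbits with isotropy group $D_c$ and weights $m$ and $-m$. Since
$E_k\cong E_{k+c}$ as representations of $D_c$, the second orbit also has weight
$-m\,y_{k+c}/y_k$. Exchange both orbits by Lemma \ref{trade}, using this weight for the second
one. Then $P(f)$ increases by $m(1-y_c)(1-y_{k+c}/y_k)$.

For the second element take
\[
 M=\{|z_1|=|z_2|=1\}\subset E_c\oplus E_c,\qquad
 \xi_{(z_1,z_2)}=\{w\in E_c:w=z_1z_2\bar w\},
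\]
and $h_1=-h_2=\re(z_1\bar z_2)$. The critical orbits are those of $(1,1)$, where $h_1$ is
maximal, and of $(1,-1)$, where it is minimal. Both points have isotropy group $D_c$. As a
representation of $D_c$ we have $E_c=E_0\oplus\Sigma$, where $\Sigma$ is the imaginary axis. At
both points the normal line to the orbit in $M$ is isomorphic to $\Sigma$. Moreover,
$\xi_{(1,1)}=E_0$ and $\xi_{(1,-1)}=\Sigma$. Apart from the summand $W$, the four new orbits
therefore have negative spaces
\[
 \Sigma\oplus E_0,\qquad \Sigma,\qquad E_0\oplus E_0,\qquad \Sigma\oplus\Sigma\oplus E_0 .
\]
So they have weights $my_c$, $-my_c$, $m$ and $-my_c^2$. Exchanging all four, we increase
$P(f)$ by $m(1-y_c)(1-y_c^2)$.
\end{proof}

It remains to relate $\cJ$ to the numbers \eqref{alphabeta}.

\begin{Lemma}\label{algebra}
If $\alpha_k(V)=\beta_k(V)=0$ for all $k\in\bN$, then $P(V)\in\cJ$.
\end{Lemma}

\begin{proof}
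Define monomials $x_1,x_2,\dots$ recursively by $y_k=\prod_{d\mid k}x_d$. For any
$\varrho\in\cR$, the monomials $\mu$ with $\varrho(1-\mu)\in\cJ$ form a group, which we denote
by $A(\varrho)$. We first show by induction on $l$ that
\begin{equation}\label{orth}
 (1-x_d)(1-x_l)\in\cJ\qquad\text{for }d<l .
\end{equation}
Let $c<l$. The element $1-y_c$ lies in the ideal generated by the $1-x_i$ with $i\mid c$. By
the induction hypothesis, $A(1-y_c)$ contains every $x_d$ with $d<l$ and $d\nmid c$. By
\eqref{gens} it also contains $y_l/y_{l-c}$. A divisor of $c$ divides $l$ if and only if it
divides $l-c$. Hence $y_l/y_{l-c}$ is the product of $x_l$ and of factors $x_d^{\pm1}$ with
$d<l$ and $d\nmid c$. It follows that $x_l\in A(1-y_c)$. Thus $A(1-x_l)$ contains
$y_1,\dots,y_{l-1}$, and so it contains $x_1,\dots,x_{l-1}$. This proves \eqref{orth}.

From \eqref{orth} we obtain, for any integers $b_d$ almost all of which are zero,
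\begin{equation}\label{linear}
 \prod_dx_d^{b_d}-1\equiv\sum_d(x_d^{b_d}-1)\pmod{\cJ}.
\end{equation}
In particular $(1-y_c)(1-y_c^2)\equiv\sum_{d\mid c}(1-x_d)(1-x_d^2)$. Induction on $c$ now
gives
\begin{equation}\label{cubic}
 (x_c-1)^2(x_c+1)\in\cJ\qquad\text{for all }c\in\bN .
\end{equation}

Put $b_d(p)=a_d(p)+a_{2d}(p)+\cdots$, so that $\prod y_k^{a_k(p)}=\prod x_d^{b_d(p)}$. By
\eqref{PV} and \eqref{linear},
\[
 \pm P(V)\equiv\sum_dP_d(x_d),\qquad P_d(x)=\sum_p\ind(-V',p)\,(x^{b_d(p)}-1).
\]
We have $P_d(1)=0$, $P_d'(1)=\alpha_d(V)+\alpha_{2d}(V)+\dots=0$ and
$P_d(-1)=-2\beta_d(V)=0$. Hence $P_d$ is divisible by $(x-1)^2(x+1)$ in $\bZ[x^{\pm1}]$, and
the assertion follows from \eqref{cubic}.
\end{proof}

\section{Persistence of Non-stationary Periodic Solutions}\label{secmain}

We can now formulate the main result.

\begin{Theorem}\label{main}
Let $V$ be an admissible potential with finitely many equilibria. The following conditions
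are equivalent.
\begin{enumerate}
\item There is $k\in\bN$ such that $\alpha_k(V)\ne0$ or $\beta_k(V)\ne0$.
\item Every admissible deformation of every stabilization of $V$ carries a continuum.
\item Every admissible deformation of every stabilization of $V$ ends at a system which has a
non-stationary $2\pi$-periodic solution.
\end{enumerate}
If $V$ is a Morse function, then these conditions are also equivalent to the following one.
\begin{enumerate}
\item[(4)] Every Morse deformation of every stabilization of $V$ carries a continuum.
\end{enumerate}
\end{Theorem}

Clearly (2) implies (3) and (4). The three remaining implications are proved below.

\subsection{Existence of Continua}
We show that (1) implies (2). This is the argument of \cite{FRR}, supplemented by the
Leray--Schauder degree on even functions.

For an admissible potential take a bounded invariant open set which contains all the
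non-stationary solutions and whose closure contains no stationary one. Let $d_k$ be the
$\bZ_k$-coordinate of the equivariant degree of $\nabla\Phi_V$ on this set. Let $d_k'$ be the
Leray--Schauder degree of the restriction of $\nabla\Phi_V$ to the part of this set fixed by
$D_k$. By Lemma \ref{compact}, excision and homotopy invariance, $d_k$ and $d_k'$ are constant
along admissible deformations.

By Lemma \ref{regular} we may compute them for a regular potential, as the degree on a large
ball minus the sum of the degrees at the equilibria. Fact \ref{degree} gives
$d_k=-\alpha_k$. In the subspace fixed by $D_k$, the Leray--Schauder index at an equilibrium
or at infinity is $(-1)^{j_0+j_k+j_{2k}+\cdots}$. This gives $d_k'=\pm2\beta_k$.

Suppose that an admissible deformation of a stabilization of $V$ carries no continuum. The set
$\cS$ is compact. By the separation lemma of Whyburn \cite{Why}, it has an open and closed
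subset $\cS_0$ which contains all its points with $\lambda=0$ and none with $\lambda=1$.
Replacing $\cS_0$ by $G\cS_0$, we may assume that it is invariant. Homotopy invariance on an
isolating neighborhood of $\cS_0$ gives $d_k=d'_k=0$ for all $k$. Stabilization changes the
numbers \eqref{alphabeta} at most by a sign, so (1) fails. \qed

\subsection{Removal of Periodic Solutions}\label{removal}
We first show that $P$ is a complete invariant of deformation.

\begin{Lemma}\label{join}
Let $V_0,V_1$ be regular potentials on $\bR^n$, $n\ge2$, with $V_0''(\infty)=V_1''(\infty)$
and $P(V_0)=P(V_1)$. Then they are joined by an admissible deformation which is smooth in
$(\lambda,x)$ and does not depend on $\lambda$ outside a compact subset of $\bR^n$.
\end{Lemma}

\begin{proof}
By the \emph{type} of a nondegenerate non-resonant critical point we mean the pair
$(j_0,\mathbf j)$, where $\mathbf j=(j_1,j_2,\dots)$ and $j_0$ are computed from the Hessian.
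Note that $j_1\le j_0\le n$. Two germs of the same type are joined by a path of germs of this
type. If $j_1\le i<n$, then there is a nonsingular non-resonant matrix $C$ of size $n-1$ and
of type $(i,\mathbf j)$. As $\mu$ passes through $0$, the germs
$x_1^3-\mu x_1+\frac12(Cx',x')$ create or destroy a pair of critical points of types
$(i,\mathbf j)$ and $(i+1,\mathbf j)$, and no resonance occurs.

By assumption, for each $\mathbf j$ the sum of $(-1)^{j_0}$ over the equilibria with this
$\mathbf j$ is the same for $V_0$ and $V_1$. Hence finitely many such births, followed by
finitely many such deaths, turn the list of types of $V_0$ into that of $V_1$. Between these
events we move and deform the germs one at a time, keeping their centers distinct. We obtain a
compact curve $Z\subset[0,1]\times\bR^n$ and a smooth function $V_\lambda(x)$ defined near
$Z$. Its critical points with respect to $x$ form $Z$ and are non-resonant. For $\lambda$ near
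$0$ or $1$ it consists of the germs of $V_0$ or $V_1$ at all their equilibria.

Extend it to a smooth family on $\bR^n$ which equals $V_0$ or $V_1$ for $\lambda$ near $0$ or
$1$, and equals the common quadratic form for large $|x|$. The additional critical points form
a compact set $Z'\subset(0,1)\times\bR^n$ disjoint from $Z$. They may be resonant, so we make
their Hessians small.

Fix $\delta\in(0,1)$ with $\delta\|V_\lambda''\|<1$ on $Z'$. Take a smooth function $\theta$
with values in $[0,1]$, equal to $1$ near $Z'$, with compact support in
$((0,1)\times\bR^n)\setminus Z$. The set $\{(\lambda,V_\lambda(x)):(\lambda,x)\in Z'\}$ is
compact, and by Sard's theorem its sections $\lambda=\mathrm{const}$ have measure zero. So for
every $\ve>0$ there is a compactly supported smooth $\omega:[0,1]\times\bR\to[0,1]$, equal to
$1$ near this set, with $\int\omega(\lambda,v)\,dv\le\ve$ for all $\lambda$. (Choose it locally
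in $\lambda$ and use a partition of unity.) Put
\[
 \tilde V_\lambda=V_\lambda-\theta\cdot h_\lambda(V_\lambda),\qquad
 h_\lambda(v)=(1-\delta)\int_{-\infty}^v\omega(\lambda,v')\,dv' .
\]
Then $\tilde V_\lambda'=(1-\theta h_\lambda'(V_\lambda))V_\lambda'
-h_\lambda(V_\lambda)\nabla_x\theta$. The factor in front of $V_\lambda'$ is at least
$\delta$, we have $|h_\lambda|\le\ve$, and $|V_\lambda'|$ is bounded away from zero on the
support of $\nabla_x\theta$. So for small $\ve$ the critical set is still $Z\cup Z'$. On $Z'$
the Hessian is now $\delta V_\lambda''$. It has norm less than $1$ and hence is non-resonant.
\end{proof}

\begin{proof}[Proof that (3) implies (1)]
Assume that all the numbers \eqref{alphabeta} vanish. By Lemma \ref{algebra} and Theorem
\ref{fixed}, there is a tame function $f$ with $P(f)=P(V)$ whose critical points are fixed and
nondegenerate. By Theorem \ref{real} and \eqref{PVmorse}, there is a regular potential $V_*$
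with $P(V_*)=P(V)$ all of whose solutions are fixed by $G$, that is, stationary.

Put $B=V_*''(\infty)$. By Lemma \ref{regular}(2), the stabilization $V\oplus B$ has an
admissible deformation to a regular potential $V_0$. Let $V_1$ be obtained from
\[
 \tfrac12(V''(\infty)x,x)+V_*(x')
\]
by the cut-off of Lemma \ref{regular}(1). Then $V_1$ is regular and has only stationary
solutions. Moreover, $V_0''(\infty)=V_1''(\infty)$ and $P(V_0)=P(V_1)$. Lemma \ref{join} joins
$V_0$ to $V_1$, so (3) fails.
\end{proof}

\subsection{Breaking of Continua}
The deformation constructed above creates equilibria. We now add two heavy particles which let
it act on the non-stationary solutions but not on the stationary ones.

\begin{proof}[Proof that (4) implies (1)]
Assume that $V$ is a Morse function and that all the numbers \eqref{alphabeta} vanish. Let
$V_\lambda$ be the deformation given by Lemma \ref{join} in Subsection \ref{removal}, defined
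on $\bR^N$, and let $\cS$ be its set of non-stationary solutions. Recall that $V\oplus B$ is
joined to $V_0$ by a Morse deformation, and that $\cS$ is compact and does not meet the level
$\lambda=1$.

Let $\Gamma:\bR^N\to\bR^{N+1}$ be the inverse stereographic projection into the unit sphere.
Then $|\av{\Gamma(u)}|<1$ for every non-constant loop $u$. Hence there is a smooth
$\kappa:\bR^{N+1}\to[0,1]$, with compact support in the open unit ball, which equals $1$ near
$\{\av{\Gamma(u)}:(\lambda,u)\in\cS\}$. The derivative
$\partial_\zeta V_{\lambda\kappa(\zeta)}(x)$ is bounded, say by $R-1$. For
$\zeta,\eta\in\bR^{N+1}$ put
\[
 W_{\lambda,s}(x,\zeta,\eta)=V_{\lambda\kappa(\zeta)}(x)
   +s\,\chi(\eta/R)\,(\eta,\Gamma(x))-(\eta,\zeta),
\]
and let $W^\ve_{\lambda,s}(x,\tilde\zeta,\tilde\eta)
=W_{\lambda,s}(x,\ve\tilde\zeta,\ve\tilde\eta)$. Let $(\lambda,s)$ move along segments from
$(0,0)$ to $(0,1)$ and then to $(1,1)$. For $0<\ve<1$ the potential $W^\ve_{0,0}$ is a
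stabilization of $V_0$, and (a1) holds uniformly along the path.

At an equilibrium $\eta=\partial_\zeta V_{\lambda\kappa(\zeta)}(x)$. So $|\eta|<R$, and then
$\zeta=s\Gamma(x)$. Either $\lambda=0$, or $s=1$ and $|\zeta|=1$. In both cases the potential
equals $V_0(x)-(\eta,\zeta-s\Gamma(x))$ near this point. Thus the equilibria are the points
$(p,s\Gamma(p),0)$ with $V_0'(p)=0$, and they are nondegenerate. The Hessians of
$W_{\lambda,s}^\ve$ at them tend to the non-resonant matrices $V_0''(p)\oplus0$ as $\ve\to0$.
So for small $\ve$ we have a Morse deformation.

We claim that for small $\ve$ its second part, where $s=1$, carries no continuum. In the
variables $x,\zeta,\eta$ the system reads
\[
 \ddot x=-\partial_xW_{\lambda,1},\qquad
 \ddot\zeta=-\ve^2\partial_\zeta W_{\lambda,1},\qquad
 \ddot\eta=-\ve^2\partial_\eta W_{\lambda,1}.
\]
The gradient of $W_{\lambda,1}$ differs from $(V_0''(\infty)x,-\eta,-\zeta)$ by a bounded map.
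It follows that $x$ is bounded in $C^2$, that the means of $\zeta$ and $\eta$ are bounded, and
that their oscillations are $O(\ve^2)$ in $C^2$, uniformly for small $\ve$.

Suppose that continua $\cC_\nu$ exist for a sequence $\ve_\nu\to0$. They lie in a compact
subset of $[0,1]\times C^1$. So a subsequence converges in the Hausdorff metric to a compact
connected set $\cC$ which meets both levels. At every point of $\cC$ the components $\zeta$
and $\eta$ are constant, and averaging the last two equations gives
\begin{equation}\label{limit}
 \eta=\av{\partial_\zeta V_{\lambda\kappa(\zeta)}(x)},\qquad \zeta=\av{\Gamma(x)},\qquad
 \ddot x=-V'_{\lambda\kappa(\zeta)}(x)-\Gamma'(x)^T\eta .
\end{equation}

Let $\cC'$ be the closed subset of $\cC$ where $(\lambda,x)\in\cS$. At points of $\cC$ close
to $\cC'$, the vector $\zeta$ lies in the interior of $\{\kappa=1\}$. By \eqref{limit} we then
have $\eta=0$ and $\ddot x=-V_\lambda'(x)$, and $x$ is not constant because $|\zeta|<1$. So
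$\cC'$ is open in $\cC$.

To see that $\cC'$ is not empty, take a limit of points of $\cC_\nu$ with $\lambda=0$. By
\eqref{limit} it satisfies $\eta=0$ and $\ddot x=-V_0'(x)$. If $x$ were an equilibrium $p$,
then the Hessians of $W_{0,1}^{\ve_\nu}$ along the approximating non-stationary solutions
would converge uniformly to $V_0''(p)\oplus0$. This contradicts Lemma \ref{compact}(1).

Therefore $\cC'=\cC$. This is impossible, because $\cS$ does not meet the level $\lambda=1$,
and the claim is proved.

Concatenate the stabilized Morse deformation from $V\oplus B$ to $V_0$ with the path
$W^\ve_{\lambda,s}$. This is a Morse deformation of a stabilization of $V$. If it carried a
continuum, then by the separation lemma so would its last part. Hence (4) fails.
\end{proof}

\section{Illustration}\label{illu}

Consider a smooth triple-well potential on $\bR^3$, positive definite quadratic outside a
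compact set, with three nondegenerate minima $p_1,p_2,p_3$, two saddles $s_1,s_2$ of Morse
index one, and no other equilibria. Then $\ind(-V',p_i)=-1$ and $\ind(-V',s_i)=1$. Multiplying
$V$ by a small constant, we make all the numbers $j_k$, $k\ge1$, vanish at the equilibria and
at infinity. Composing $V$ with a diffeomorphism supported near an equilibrium, we can replace
the Hessian there by any matrix of the same signature. In the examples below we change in this
way only the numbers $j_1$ at $p_1$, $s_1$ and $s_2$, keeping $V$ regular.

\begin{Example}
Let $j_1=2,1,1$ at $p_1,s_1,s_2$. Then all the $\alpha_k(V)$ vanish, so the criterion of
\cite{FRR} does not apply. However, $\beta_1(V)=2$, and every admissible deformation carries a
continuum. Thus the numbers $\beta_k$ cannot be omitted from Theorem \ref{main}.
\end{Example}

\begin{Example}
Let $j_1=3,2,1$ at $p_1,s_1,s_2$. Then $P(V)=(1-y_1)(1-y_1^2)$ and all the numbers
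\eqref{alphabeta} vanish. The Morse indices of $\Phi_V$ at $p_1,s_1,s_2,p_2,p_3$ are
$9,6,4,3,3$, and the index at infinity is $3$. If there were no other solutions, the Morse
relations, see \cite{AZ,Chang}, would give
\[
 t^9+t^6+t^4+2t^3=t^3+(1+t)Q(t)
\]
for a polynomial $Q$ with nonnegative coefficients. This is impossible, since the left side
contains neither $t^8$ nor $t^{10}$. Stabilization shifts all the indices by the same number,
and Morse deformations preserve them. So along every Morse deformation of every stabilization
of $V$ there is a non-stationary solution for each $\lambda$.

Nevertheless, by Theorem \ref{main} one of these deformations carries no continuum. If
equilibria are allowed to bifurcate, then all the non-stationary solutions can be removed. The
example also shows that condition (3) of Theorem \ref{main}, unlike condition (2), cannot be
restricted to Morse deformations.
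\end{Example}

\end{document}
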